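\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\W{\mathbb W}
\def\T{\mathbb T}
\def\cald{{\cal D}}
\def\calf{{\cal F}}
\def\calg{{\cal G}}
\def\call{{\cal L}}
\def\calm{{\cal M}}
\def\calv{{\cal V}}
\def\eps{\varepsilon}
\def\HL{\textup{\textbf{(HL)}}}
\def\Hfg{\textup{\textbf{(Hfg)}}}
\def\HD{\textup{\textbf{(HD)}}}
\def\HA{\textup{\textbf{(HA)}}}

\title{Nearly optimal feedback laws for degenerate controlled Markov processes via constrained BSDEs}
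\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study finite horizon optimal control of a Markov process given by a controlled martingale problem, assumed to be well posed only for constant actions. We prove that the value represented by the constrained backward stochastic differential equation (BSDE) of the control randomization method is attained, up to any $\eps>0$, by a deterministic feedback law $\alpha(t,x)$. No nondegeneracy or convexity is required. The law selects the largest of finitely many smooth scores, obtained from the penalized BSDE, after a fixed Brownian path has been added to each score.

For degenerate jump-diffusions with Lipschitz coefficients it follows that Markov strategies always suffice in the weak formulation, and that Lipschitz feedback laws suffice when the action space is connected by Lipschitz curves. For diffusions we also show that the value function is the upper envelope of the classical subsolutions of the Hamilton-Jacobi-Bellman equation and, for convex action spaces, we bound the Lipschitz constant by a power of $1/\eps$. Finally we obtain a separation theorem for partially observed diffusions.
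\end{abstract}

\section{Introduction}

The purpose of this paper is to prove that one can come arbitrarily close to the value of a Markovian control problem by a feedback law, however degenerate the dynamics, and to construct such laws from the BSDE of the control randomization method.

Informally, a controlled Markov process $X$ in a state space $E$ is specified by generators $\call^a$, indexed by the actions $a\in A$. One chooses a control process $(a_s)$ in order to maximize
\begin{equation}\label{gain}
J=\E\Big[\int_t^T f(s,X_s,a_s)\,ds+g(X_T)\Big].
\end{equation}
The associated Hamilton-Jacobi-Bellman (HJB) equation is
\begin{equation}\label{HJB}
\partial_tv+\sup_{a\in A}\big(\call^av+f(\cdot,\cdot,a)\big)=0,\qquad v(T,\cdot)=g .
\end{equation}
A feedback law, or Markov strategy, is a Borel map $\alpha:[0,T]\times E\to A$, used by setting $a_s=\alpha(s,X_s)$. Dynamic programming suggests that a near maximizer in \eqref{HJB} is a nearly optimal law. This is true for pure jump processes with bounded rates, the case studied by Bandini and Fuhrman \cite{BF}: there $\call^av$ is an integral, and every Borel law defines a process. For a degenerate diffusion, $v$ need not be differentiable and the closed loop need not have a solution. Smoothing $v$ or $\alpha$ does not settle the matter, because the process may concentrate on the small set where the smoothing is inaccurate.

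The known results avoid this difficulty in one of three ways. One can hold the action constant between sampling times \cite{Kr,JPR}; the control is then no longer a function of the current state. One can select an optimal Markov control by compactness \cite{ENJ1,KS}; this requires relaxed controls or a convexity condition, and it gives a merely measurable law with a weak solution. Finally, one can assume nondegeneracy. Krylov \cite[Chapter 5]{Kr} constructs $\eps$-optimal Markov strategies in that case and in some special degenerate ones, and Pradhan and Y\"uksel \cite{PY} prove near optimality of Lipschitz and smooth laws for nondegenerate diffusions; see also \cite{Risk} for risk-averse problems and \cite{AB} for deterministic systems. To our knowledge, the sufficiency of Markov strategies for general degenerate diffusions has remained open since \cite{Kr}. The question is also relevant to numerical methods that optimize over parametrized feedback laws, such as \cite{BCSW}.

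Under partial observation the same question is the separation problem, since the filter is a highly degenerate Markov process. Optimal controls exist in a wide or relaxed sense \cite{FP,ENJ2}, but an optimal control adapted to the observation need not exist \cite{BKR}. Outside special models, we know of no result giving nearly optimal controls that are both adapted to the observation and functions of the current filter.

The randomization method \cite{KP,BF,BCFP} represents the value by a constrained BSDE and needs no nondegeneracy. The survey \cite{Fu} names as its first limitation that it says little about the controls themselves. We show that its penalized equations lead to laws of the form
\begin{equation}\label{law}
\alpha^\beta(s,x)=\Gamma\big(\phi_1(s,x)+\eta\beta^1_s,\ \dots,\ \phi_m(s,x)+\eta\beta^m_s\big).
\end{equation}
Each $\phi_j$ is a smooth \emph{score} attached to an action $a_j$. The map $\Gamma$ returns the action whose perturbed score is largest, possibly with an interpolation near ties. The number $\eta$ is small, and $\beta$ is one sample path of a Wiener process, drawn once and then kept fixed.

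Two facts make this work. The penalty term vanishes at an action maximizing the penalized value, so the largest score almost satisfies the HJB inequality with its own action. Moreover, after averaging over $\beta$, the difference of two perturbed scores is a nondegenerate semimartingale whatever $X$ does, so little time is spent near ties.

Several ingredients are borrowed. Barles and Jakobsen \cite{BJ} built finite families of smooth functions with a similar property from switching systems, in order to estimate the error of numerical schemes. Lemma \ref{duality} is a version of the duality of Fleming and Vermes \cite{FV}. Krylov \cite[Section 5.2]{Kr} adds an auxiliary Wiener process to the \emph{state}; we add it to the \emph{scores}, which leaves the dynamics unchanged and needs no linear structure on $E$. Perturbing scores goes back to Hannan \cite{Ha} in repeated games. Our pathwise uniqueness argument is in the spirit of Le Gall \cite{LG} and Prokaj \cite{Pr}.

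Section \ref{S2} sets up the control problem. Section \ref{S3} introduces the randomized system and the constrained BSDE, adapting the arguments of \cite{BF} to general generators. Section \ref{S4} contains the main result, Theorem \ref{main}. In section \ref{S5} we apply it to jump-diffusions (Theorem \ref{thmdiff}) and bound the Lipschitz constant of the law. Section \ref{S6} gives the separation result, Theorem \ref{thmsep}. One case is only partly settled: for a disconnected action space, a controlled diffusion coefficient and dimension at least two, we obtain weak solutions of the closed loop but not strong ones.

\section{Controlled Markov processes}\label{S2}

\subsection{The martingale problem and the control problem}

Let $E$ and $A$ be compact metric spaces; $\R^d$ will be treated by compactification. Let $\cald$ be a dense subalgebra of $C(E)$ containing the constants, and let $\call^a:\cald\to C(E)$, $a\in A$, be linear operators. In sections \ref{S2}--\ref{S4} we assume:

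\medskip
\noindent\HL\quad For every $\psi\in\cald$ the map $(x,a)\mapsto\call^a\psi(x)$ is continuous. For every $a\in A$ and every initial law, the martingale problem for $\call^a$ has a unique solution with c\`adl\`ag paths.

\medskip
\noindent\Hfg\quad $f\in C([0,T]\times E\times A)$ and $g\in C(E)$.

\medskip
For instance, the bounded Feller rate measures of \cite{BF} satisfy \HL{} with $\cald=C(E)$. We write $\mu(\psi)=\int\psi\,d\mu$, and we denote by $\cald_T$ the linear span of the functions $\theta(s)\psi(x)$ with $\theta\in C^\infty([0,T])$ and $\psi\in\cald$.

\begin{definition}
A \emph{controlled system} starting from $(t,\mu)$ consists of a filtered probability space, a c\`adl\`ag adapted process $(X_s)_{s\in[t,T]}$ in $E$ with $X_t\sim\mu$, and a progressive process $(a_s)$ in $A$, such that
\begin{equation}\label{mart}
M^\phi_s=\phi(s,X_s)-\int_t^s(\partial_r+\call^{a_r})\phi(r,X_r)\,dr
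\end{equation}
is a martingale for every $\phi\in\cald$ (equivalently, for every $\phi\in\cald_T$). Its \emph{gain} is \eqref{gain}.

The control is a \emph{step control} if, for some deterministic partition $(t_k)$, it is constant and $\calf_{t_k}$-measurable on each $(t_k,t_{k+1}]$. The supremum of the gains of step controls is denoted $V_{\rm step}(t,\mu)$. If $a_s=\alpha(s,X_s)$ for a feedback law $\alpha$, the law of $X$ is called a \emph{closed-loop solution} for $\alpha$.
\end{definition}

In the applications, step controls approximate all controls, so $V_{\rm step}$ is the usual value. We use the following standard facts; see \cite[Chapters 3 and 4]{EK}.
\begin{enumerate}
\item[(a)] Applying \eqref{mart} to $\psi$ and $\psi^2$ gives $\E|\psi(X_{\tau'})-\psi(X_\tau)|^2\le C_\psi\,\E[\tau'-\tau]$ for stopping times $\tau\le\tau'$. Hence the laws of $X$ over all controlled systems are tight, and neither they nor their limits have fixed times of discontinuity.
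\item[(b)] By separability of $C(E)\times C(E\times A)$, it suffices to check \eqref{mart} for countably many functions. So the martingale property passes to regular conditional distributions.
\item[(c)] For a constant action $a$ the solution is Markov, with a semigroup $P^a_h$. By tightness and uniqueness, $(h,x,a)\mapsto P^a_h\psi(x)$ is continuous for $\psi\in C(E)$.
\item[(d)] If a weakly continuous family of probabilities satisfies $\rho_s(\psi)=\rho_t(\psi)+\int_t^s\rho_r(\call^a\psi)\,dr$ for all $\psi\in\cald$, then $\rho_s=\rho_tP^a_{s-t}$. This is \cite[Proposition 4.9.19]{EK}. It requires a dense algebra, well-posedness and the positive maximum principle, and the last of these follows from \HL.
\end{enumerate}

\subsection{Classical subsolutions for a constant action}

\begin{lemma}\label{duality}
Let $a\in A$, $F\in C([0,T]\times E)$ and
\[
u(t,x)=P^a_{T-t}g(x)+\int_t^TP^a_{s-t}[F(s,\cdot)](x)\,ds .
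\]
Then $u$ is the pointwise supremum of the functions $\phi\in\cald_T$ such that $(\partial_s+\call^a)\phi+F\ge0$ on $[0,T]\times E$ and $\phi(T,\cdot)\le g$.
\end{lemma}

\begin{proof}
Fix $(t,x)$. Let $S$ be the disjoint union of $[0,T]\times E$ and $E$. For $\phi\in\cald_T$ define $R\phi\in C(S)$ as $-(\partial_s+\call^a)\phi$ on the first piece and $\phi(T,\cdot)$ on the second. Let $\rho^0$ be the measure on $S$ given by $1_{[t,T]}(s)\,ds\,\delta_xP^a_{s-t}$ and by $\delta_xP^a_{T-t}$ on the two pieces. By \eqref{mart}, $\rho^0(R\phi)=\phi(t,x)$.

For $H\in C(S)$ set $\Lambda(H)=\sup\{\phi(t,x):R\phi\le H\}$. Then $\Lambda\le\rho^0$, and $\Lambda>-\infty$ because $R(1+T-s)=1$. We must prove that $\Lambda(H_0)=\rho^0(H_0)$ for $H_0=(F,g)$.

Since $\Lambda$ is superlinear, the Hahn-Banach theorem gives a linear functional $\rho\ge\Lambda$ with $\rho(H_0)=\Lambda(H_0)$. It is a positive measure, because $\Lambda(H)\ge0$ for $H\ge0$. Testing with $\pm R\phi$ gives $\rho(R\phi)=\phi(t,x)$.

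The choice $\phi=\theta(s)$ shows that $\rho$ equals $1_{[t,T]}(s)\,ds\,\rho_s$ on the first piece and $\rho_T$ on the second, for some probabilities $\rho_s$ and $\rho_T$. The choice $\phi=\theta(s)\psi$ then shows that
\[
\rho_s(\psi)=\psi(x)+\int_t^s\rho_r(\call^a\psi)\,dr
\]
for almost every $s$ and for $s=T$. As $\cald$ is dense, $(\rho_s)$ has a weakly continuous version for which this holds for all $s$. By (d), $\rho=\rho^0$.
\end{proof}

\section{Control randomization and the constrained BSDE}\label{S3}

\subsection{The randomized system}

Let $\lambda_0$ be a finite measure on $A$ with full support, and fix $(t,x,a)$. Let $p$ be a Poisson measure on $(t,T]\times A$ with intensity $ds\,\lambda_0(da')$. Let $I_s$ be its last mark up to time $s$, with $I_s=a$ before the first atom. Conditionally on $p$, let $X$ start from $x$ and evolve with generator $\call^{I_s}$ between consecutive atoms. We denote by $\P$ the resulting law and by $\F=(\calf_s)$ the augmented filtration of $(X,p)$.

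Let $\calv$ be the set of bounded, strictly positive, predictable random fields $\nu_s(a')$, and let $\calv^n=\{\nu\in\calv:\nu\le n\}$. As in \cite{BF}, the Girsanov theorem gives a probability $\P_\nu=L^\nu_T\,\P$ under which $p$ has compensator $\nu_s(a')\lambda_0(da')\,ds$. The density $L^\nu$ is a square integrable martingale of finite variation, and it jumps only at the atoms of $p$.

Let $\calm$ be the set of square integrable $\P$-martingales that do not jump at these atoms. For $M\in\calm$ we have $[M,L^\nu]=0$, so $M$ is a martingale under every $\P_\nu$. The constrained BSDE is
\begin{equation}\label{BSDE}
\begin{split}
Y_s={}&g(X_T)+\int_s^Tf(r,X_r,I_r)\,dr+K_T-K_s-(M_T-M_s)\\
&-\int_s^T\!\!\int_AZ_r(a')\,p(dr\,da'),\qquad\qquad Z\le0 .
\end{split}
\end{equation}
Here $Y$ is c\`adl\`ag and adapted, $M\in\calm$, $Z$ is predictable and square integrable, and $K$ is predictable, nondecreasing and square integrable with $K_t=0$. A solution is \emph{minimal} if its component $Y$ lies below that of every other solution.

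\subsection{Penalization and representation of the minimal solution}

The penalized equation is
\begin{align}
v^n(t,x,a)&=P^a_{T-t}g(x)+\int_t^TP^a_{s-t}[F^n(s,\cdot,a)](x)\,ds,\label{pen}\\
F^n(s,x,a)&=f(s,x,a)+n\int_A[v^n(s,x,a')-v^n(s,x,a)]^+\,\lambda_0(da').\notag
\end{align}
By (c) and Picard iteration it has a unique solution in $C([0,T]\times E\times A)$. We set
\[
w^n(t,x)=\max_{a\in A}v^n(t,x,a).
\]

\begin{proposition}\label{propBSDE}
The functions $v^n$ increase to a bounded lower semicontinuous function $v(t,x)$ that does not depend on $a$. Equation \eqref{BSDE} has a minimal solution, and $Y_s=v(s,X_s)$. Moreover $V_{\rm step}(t,\mu)\le\mu(v(t,\cdot))$.
\end{proposition}

\begin{proof}
Set $Z^n_r(a')=v^n(r,X_{r-},a')-v^n(r,X_{r-},I_{r-})$. Conditioning on $p$ and using \eqref{pen} between atoms, we see that
\[
v^n(s,X_s,I_s)+\int_t^sF^n(r,X_r,I_r)\,dr-\int_t^s\!\!\int_AZ^n_r(a')\,p(dr\,da')
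\]
belongs to $\calm$. Write $G_s=g(X_T)+\int_s^Tf(r,X_r,I_r)\,dr$. For $\nu\in\calv$ we obtain
\[
v^n(s,X_s,I_s)=\E_\nu\Big[G_s+\int_s^T\!\!\int_A\big(n[Z^n_r]^+-\nu_rZ^n_r\big)\,d\lambda_0\,dr\ \Big|\ \calf_s\Big].
\]
The last integrand is nonnegative for $\nu\in\calv^n$. It is at most $2\eps\|v^n\|_\infty$ for $\nu=n1_{\{Z^n\ge0\}}+\eps1_{\{Z^n<0\}}$. Hence
\begin{equation}\label{dualrep}
v^n(s,X_s,I_s)=\operatorname*{ess\,sup}_{\nu\in\calv^n}\E_\nu[G_s\mid\calf_s].
\end{equation}
So $v^n$ is uniformly bounded and increases to a lower semicontinuous function $v(t,x,a)$. Since $F^n\ge f$, \eqref{pen} gives in the limit
\begin{equation}\label{super}
v(t,x,a)\ge P^a_{s-t}[v(s,\cdot,a)](x)+\int_t^sP^a_{r-t}[f(r,\cdot,a)](x)\,dr,\qquad t\le s\le T .
\end{equation}

Let $t<T$, divide \eqref{pen} by $n$ and let $n\to\infty$. For almost every $s>t$ and $\delta_xP^a_{s-t}$-almost every $y$, the set $\{a':v(s,y,a')>v(s,y,a)\}$ is $\lambda_0$-null. Being open, it is empty. For such $s$ we may replace $v(s,\cdot,a)$ in \eqref{super} by $v(s,\cdot,a')$, for any $a'$. Letting $s\downarrow t$, lower semicontinuity and Fatou's lemma give $v(t,x,a)\ge v(t,x,a')$. Thus $v$ does not depend on $a$. The bound on $V_{\rm step}$ follows by applying \eqref{super} conditionally on each interval of a partition.

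Along a process with constant action, $v(s,X_s)+\int_t^sf\,dr$ is an increasing limit of c\`adl\`ag supermartingales, hence a c\`adl\`ag supermartingale \cite[Theorem VI.18]{DM}. It does not jump at an independent exponential time. By concatenation, $v(s,X_s)+\int_t^sf(r,X_r,I_r)\,dr$ is a bounded c\`adl\`ag $\P$-supermartingale with no jumps at the atoms of $p$.

Let $M-K$ be its Doob-Meyer decomposition. Both terms are square integrable. The atoms occur at totally inaccessible times, so $K$ does not jump there and $M\in\calm$. This gives a solution of \eqref{BSDE} with $Z=0$. Any solution satisfies $Y_s\ge\E_\nu[G_s\mid\calf_s]$ for all $\nu$, so minimality follows from \eqref{dualrep}.
\end{proof}

\section{Feedback laws from the penalized BSDE}\label{S4}

\begin{definition}
Let $a_1,\dots,a_m\in A$, with repetitions allowed, and let $\delta>0$. A \emph{$\delta$-selector} is a Borel map $\Gamma:\R^m\to A$ which is continuous at every point with distinct coordinates and satisfies
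\[
\Gamma(y)=a_j\quad\text{whenever}\quad y_j>\max_{k\ne j}y_k+\delta .
\]
\end{definition}

The basic example is $\Gamma_0(y)=a_j$, where $j$ is the first index maximizing $y_j$. It is a $\delta$-selector for every $\delta$. We denote by $\W$ the Wiener measure on $C([0,T];\R^m)$. We can now state the main result.

\begin{theorem}\label{main}
Assume \HL{} and \Hfg. For every $n\ge1$ and $\eps>0$ there exist $m\ge2$, actions $a_1,\dots,a_m$, functions $\phi_1,\dots,\phi_m\in\cald_T$ and numbers $\eta,\delta>0$ with the following property.

Let $\Gamma$ be any $\delta$-selector and define $\alpha^\beta$ by \eqref{law}. For every $(t,\mu)$ there is a measurable family of laws $(\P^\beta)$ such that, for $\W$-almost every $\beta$, $\P^\beta$ is a closed-loop solution for $\alpha^\beta$ starting from $(t,\mu)$, and its gain $J^\beta$ satisfies
\begin{equation}\label{mainineq}
J^\beta\le\mu(v(t,\cdot)),\qquad\int J^\beta\,\W(d\beta)\ge\mu(w^n(t,\cdot))-\eps .
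\end{equation}
Moreover $V_{\rm step}(t,\mu)=\mu(v(t,\cdot))$. In particular, for every $(t,\mu)$ there are deterministic feedback laws with closed-loop solutions whose gains are arbitrarily close to $V_{\rm step}(t,\mu)$.
\end{theorem}

Since $w^n\uparrow v$, \eqref{mainineq} shows that most paths $\beta$ give a nearly optimal law when $n$ is large and $\eps$ is small. If $v$ is continuous, then by Dini's theorem one choice of $n$ serves for all $(t,\mu)$. The proof occupies the remainder of this section.

\subsection{Construction of the scores}

\begin{lemma}\label{scores}
For $n\ge1$ and $r>0$ there exist $m\ge2$, $a_j\in A$ and $\phi_j\in\cald_T$, $1\le j\le m$, such that $\phi_j(T,\cdot)\le g$, $\max_j\phi_j\ge w^n-r$, and
\begin{equation}\label{active}
(\partial_s+\call^{a_j})\phi_j+f(\cdot,\cdot,a_j)\ge-2n\lambda_0(A)\,r\qquad\text{on the set }\ \{\phi_j\ge\max_k\phi_k-r\}.
\end{equation}
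\end{lemma}

\begin{proof}
Given $(t,x)$, choose $a$ with $v^n(t,x,a)=w^n(t,x)$. Lemma \ref{duality}, with $F=F^n(\cdot,\cdot,a)$, gives $\phi\in\cald_T$ such that $\phi(t,x)>w^n(t,x)-r$ and
\[
(\partial_s+\call^a)\phi+F^n(\cdot,\cdot,a)\ge0,\qquad\phi(T,\cdot)\le g,\qquad\phi\le v^n(\cdot,\cdot,a).
\]
Finitely many of the open sets $\{\phi>w^n-r\}$ cover $[0,T]\times E$. Let $(\phi_j,a_j)$ be the corresponding pairs. On the set in \eqref{active} we have $v^n(\cdot,\cdot,a_j)\ge\phi_j\ge w^n-2r$, and therefore $F^n(\cdot,\cdot,a_j)\le f(\cdot,\cdot,a_j)+2n\lambda_0(A)r$.
\end{proof}

We now fix the parameters. Apply the lemma with $r=\eps/(4+8nT\lambda_0(A))$. Let $C_0$ bound $|\phi_j|$ and $|(\partial_s+\call^a)\phi_j|+|f|$ for all $j$ and all $a\in A$. Let $B$ be an $m$-dimensional Wiener process on $[0,T]$, and set $B^*=\max_j\sup_s|B^j_s|$. Choose first $\eta\in(0,1]$ and then $\delta>0$ so that
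\begin{equation}\label{param}
2\eta\,\E B^*\Big(1+\frac{C_0T}{r}\Big)\le\frac\eps4,\qquad m^2C_0C_1\delta\le\frac\eps4,\qquad\text{where }\ C_1=\frac{3(4C_0+2C_0T+\sqrt{2T})}{\eta^2}.
\end{equation}

\subsection{A verification argument with perturbed scores}

A \emph{perturbed system} is a controlled system together with a Wiener process $B$ as above, independent of $X_t$, such that:
\begin{itemize}
\item for $s\ge t$, $B_{\cdot\wedge s}$ is $\calf_s$-measurable and the later increments of $B$ are independent of $\calf_s$;
\item the processes \eqref{mart} are also martingales for the filtration $\calf_s\vee\sigma(B)$.
\end{itemize}
For $s\le s'$ these conditions give
\[
\E[M^\phi_{s'}B_{s'}\mid\calf_s]=\E[M^\phi_sB_{s'}\mid\calf_s]=M^\phi_sB_s .
\]
Thus $M^\phi$ is orthogonal to $B$. We write $\xi^j_s=\phi_j(s,X_s)+\eta B^j_s$ and $\xi_s=(\xi^1_s,\dots,\xi^m_s)$.

\begin{lemma}\label{occup}
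Let $\zeta_s=\zeta_t+\int_t^sc_u\,du+N_s$, where $|c|\le2C_0$ and $N$ is a square integrable martingale whose continuous part satisfies $d\langle N^c\rangle_s\ge2\eta^2ds$. Suppose that $\E|\zeta_T-\zeta_t|\le4C_0+\sqrt{2T}$. Then
\begin{equation}\label{occ}
\E\int_t^T1_{\{|\zeta_s|\le\delta'\}}\,ds\le C_1\delta'\qquad\text{for all }\delta'>0 .
\end{equation}
In any perturbed system this applies to $\zeta=\xi^j-\xi^k$, $j\ne k$.
\end{lemma}

\begin{proof}
The function $\theta(y)=(y^2+\delta'^2)^{1/2}$ is convex and $1$-Lipschitz, and $\theta''\ge1/(3\delta')$ on $[-\delta',\delta']$. In the It\^o formula for $\theta(\zeta)$ the jump terms are nonnegative. Hence
\[
\eta^2\,\E\int_t^T\theta''(\zeta_s)\,ds\le\E|\zeta_T-\zeta_t|+2C_0T,
\]
which gives \eqref{occ}. For $\xi^j-\xi^k$ the bound on $\langle N^c\rangle$ follows from the orthogonality noted above, and the other two bounds follow from the definition of $C_0$.
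\end{proof}

\begin{proposition}\label{verif}
If a perturbed system starts from $(t,\mu)$ and $a_s=\Gamma(\xi_s)$ for a $\delta$-selector $\Gamma$, then its gain is at least $\mu(w^n(t,\cdot))-\eps$.
\end{proposition}

\begin{proof}
By Lemma \ref{occup}, for almost every $(s,\omega)$ the vector $\xi_s$ has a unique largest coordinate. Call its index $j(s)$. The drift of $\xi^j$ is $c^j_s=(\partial_s+\call^{a_s})\phi_j(s,X_s)$. The It\^o formula for the convex function $G_\tau(y)=\tau\log\sum_je^{y_j/\tau}$ gives
\[
\E\,G_\tau(\xi_T)\ge\E\,G_\tau(\xi_t)+\E\int_t^T\sum_j\partial_jG_\tau(\xi_s)\,c^j_s\,ds .
\]
Letting $\tau\downarrow0$, by dominated convergence,
\[
\E\max_j\xi^j_T\ge\E\max_j\xi^j_t+\E\int_t^Tc^{j(s)}_s\,ds .
\]
Now $\max_j\xi^j_T\le g(X_T)+\eta B^*$ and $\max_j\xi^j_t\ge w^n(t,X_t)-r-\eta B^*$. Therefore
\begin{equation}\label{fund}
J\ge\mu(w^n(t,\cdot))-r-2\eta\,\E B^*+\E\int_t^T\big(c^{j(s)}_s+f(s,X_s,a_s)\big)\,ds .
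\end{equation}

Suppose that $2\eta B^*\le r$ and that $|\xi^j_s-\xi^k_s|>\delta$ for all $j\ne k$. The second condition gives $a_s=a_{j(s)}$, and the first gives $\phi_{j(s)}(s,X_s)\ge\max_k\phi_k(s,X_s)-r$. By \eqref{active}, the integrand in \eqref{fund} is then at least $-2n\lambda_0(A)r$.

In all other cases the integrand is at least $-C_0$. By Markov's inequality and \eqref{occ}, these cases have $ds\otimes d\P$-measure at most $2T\eta\,\E B^*/r+m^2C_1\delta$. The conclusion follows from \eqref{param} and the choice of $r$.
\end{proof}

\subsection{Closed-loop solutions and conclusion of the proof of Theorem \ref{main}}

Let $t<T$, and let $(t_k)$ be the uniform partition of $[t,T]$ into $l$ intervals. Conditionally on $B$, start a process $X^l$ from $\mu$ and let it evolve on $(t_k,t_{k+1}]$ with the constant action $a^l_s=\alpha^B(t_k,X^l_{t_k})$. The conditional law of $X^l$ up to time $s$ depends only on $B_{\cdot\wedge s}$. So this is a perturbed system for the filtration of $(X^l,B)$, and $a^l$ is a step control.

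By (a) and the Skorokhod representation we may assume that, along a subsequence, copies $(X^l,B^l)$ of these pairs converge almost surely to a pair $(X,B)$. Since $X$ has no fixed times of discontinuity, the initial law and the independence properties of $B$ pass to the limit.

The constant in \eqref{occ} does not depend on $l$. By Fatou's lemma, the coordinates of the limiting vector $\xi_s$ are therefore distinct for almost every $(s,\omega)$. If they are distinct and $X$ is continuous at $s$, then $X^l_{s_l}\to X_s$ for every sequence $s_l\to s$, and $\Gamma$ is continuous at $\xi_s$. Hence
\[
(X^l_s,a^l_s)\to(X_s,\alpha^B(s,X_s))\qquad ds\otimes d\P\text{-a.e.}
\]
By bounded convergence the gains converge, and the martingale property of \eqref{mart} in the filtration enlarged by $\sigma(B)$ passes to the limit. Thus $(X,B)$ is a perturbed system with $a_s=\Gamma(\xi_s)$.

Let $\P^\beta$ be the conditional law of $X$ given $B=\beta$. By (b), for almost every $\beta$ it is a closed-loop solution for $\alpha^\beta$ starting from $(t,\mu)$. The second inequality in \eqref{mainineq} is Proposition \ref{verif}.

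Conditionally on $B^l$, the approximating control is still a step control, so its conditional gain is at most $\mu(v(t,\cdot))$. Multiplying by a bounded continuous nonnegative function of $B^l$ and passing to the limit gives the first inequality.

Finally, convergence of the gains gives $V_{\rm step}(t,\mu)\ge\mu(w^n(t,\cdot))-\eps$. As $n$ and $\eps$ are arbitrary, Proposition \ref{propBSDE} yields $V_{\rm step}(t,\mu)=\mu(v(t,\cdot))$. \qed

\section{Degenerate jump-diffusions}\label{S5}

\subsection{Markov strategies and classical subsolutions}

Let $W$ be a Wiener process, and let $\tilde N$ be a compensated Poisson measure with intensity $ds\,\ell(de)$, where $\ell$ is a $\sigma$-finite measure on a Euclidean space. We consider the equation in $\R^d$
\begin{equation}\label{SDE}
dX_s=b(X_s,a_s)\,ds+\sigma(X_s,a_s)\,dW_s+\int\gamma(X_{s-},a_s,e)\,\tilde N(ds\,de),\qquad X_t\sim\mu .
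\end{equation}
The value $V(t,\mu)$ is the supremum of \eqref{gain} over all filtered spaces and all predictable controls, and $V(t,x)=V(t,\delta_x)$. Feedback laws are evaluated at $(s,X_{s-})$. The first of the following assumptions is in force throughout the section.

\medskip
\noindent\HD\quad $A$ is a compact metric space, and $b,\sigma,f,g$ are bounded and continuous. The function $\gamma$ is Borel, $|\gamma(x,a,\cdot)|\le\bar\gamma$ for some $\bar\gamma\in L^2(\ell)$, and $(x,a)\mapsto\gamma(x,a,\cdot)$ is continuous into $L^2(\ell)$. This map, $b$ and $\sigma$ are Lipschitz in $x$, uniformly in $a$.

\medskip
\noindent\HA\quad The same three maps are Lipschitz in $(x,a)$, and any two points of $A$ are joined by a Lipschitz curve.

\medskip
A \emph{classical subsolution} is a function $\phi\in C^\infty_b([0,T]\times\R^d)$ such that $\phi(T,\cdot)\le g$ and $\partial_s\phi+\max_a(\call^a\phi+f(\cdot,\cdot,a))\ge0$.

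\begin{theorem}\label{thmdiff}
Assume \HD. Let $t\in[0,T]$, let $\mu$ be any probability on $\R^d$, and let $\eps>0$.
\begin{enumerate}
\item[\rm(i)] There is a feedback law, taking finitely many values, whose closed loop has a weak solution with gain at least $V(t,\mu)-\eps$.
\item[\rm(ii)] If $\gamma=0$, and either $\sigma$ does not depend on $a$ or $d=1$, this solution can be taken strong.
\item[\rm(iii)] Under \HA{} there is a feedback law, Lipschitz in $(s,x)$, whose unique strong closed-loop solution has gain at least $V(t,\mu)-\eps$. If moreover $A$ is a convex subset of a Euclidean space, the law can be taken in $C_b^\infty$.
\item[\rm(iv)] If $\gamma=0$, or if \HA{} holds, then $V(t,x)$ is the supremum of $\phi(t,x)$ over all classical subsolutions, for every $x$.
\end{enumerate}
\end{theorem}

Statement (iv) complements the classical description of $V$ as an infimum of smooth supersolutions \cite{FV}. That description relies on the convexity of the set of supersolutions, whereas the set of subsolutions is not convex.

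\begin{proof}
Let $E=\R^d\cup\{\infty\}$. Let $\cald$ consist of the sums of a constant and a smooth function vanishing at infinity with all its derivatives. Set $\call^a\psi(\infty)=0$. Then $\call^a\psi$ is continuous on $E\times A$, by \HD{} and dominated convergence.

Let $\chi$ be smooth, with $1_{\{|x|\le1\}}\le\chi\le1_{\{|x|<2\}}$, and let $\chi_R(x)=\chi(x/R)$ for $R\ge1$. Then $|\call^a\chi_R|\le C/R$. By optional stopping, a controlled system started at $\infty$ stays there, and one started from $\mu$ satisfies
\[
\P\big(\sup_s|X_s|>2R\big)\le\mu(|x|>R)+CT/R .
\]
Solutions of the martingale problem in $\R^d$ are weak solutions of \eqref{SDE}, see \cite{Ku}. So \HL{} follows from pathwise uniqueness for constant actions.

Replace $f$ by $\chi_Rf-(1-\chi_R)\|f\|_\infty$, and likewise $g$. This lowers the rewards, makes them continuous on $E$, and changes all gains by an amount that tends to zero uniformly as $R\to\infty$. We may thus assume \Hfg.

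Every control is a limit in $ds\otimes d\P$-measure of step controls \cite[Section 3.2]{Kr}, and the corresponding solutions converge by Gronwall's lemma. Hence $V\le V_{\rm step}$.

\smallskip
(i) Apply Theorem \ref{main} with $\Gamma=\Gamma_0$.

\smallskip
(ii) By orthogonality, the pair $(X,B)$ constructed in section \ref{S4} is a weak solution of \eqref{SDE} with $a_s=\Gamma_0(\xi_s)$, in which $(W,B)$ is a Wiener process. We prove pathwise uniqueness for this equation. Let $X,X'$ be two solutions with the same $(X_t,W,B)$, and let $\Delta=X-X'$.

For $j\ne k$ put $\zeta=\xi^j-\xi^k$, and define $\zeta'$ in the same way from $X'$. Lemma \ref{occup} applies to $\zeta^u=(1-u)\zeta+u\zeta'$ for each $u\in[0,1]$. If $\zeta_s\zeta'_s<0$, then
\[
\lim_{\delta'\downarrow0}\frac1{2\delta'}\int_0^11_{\{|\zeta^u_s|\le\delta'\}}\,du=\frac1{|\zeta_s-\zeta'_s|}\ge\frac1{C|\Delta_s|}.
\]
Ties occur on a null set of times. Outside this set, $a_s\ne a'_s$ implies $\zeta_s\zeta'_s<0$ for some pair $j,k$. By Fatou's lemma and \eqref{occ}, the process
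\[
D_s=s+\int_t^s1_{\{a_u\ne a'_u\}}|\Delta_u|^{-1}\,du
\]
is therefore finite. It satisfies $|b(X_s,a_s)-b(X'_s,a'_s)|\,ds\le C|\Delta_s|\,dD_s$.

If $\sigma$ does not depend on $a$, then for large $C'$ the process $e^{-C'D_s}|\Delta_s|^2$ is a nonnegative local supermartingale starting from $0$. Hence $\Delta=0$. If $d=1$, then
\[
\int_t^T1_{\{\Delta_s\ne0\}}|\Delta_s|^{-1}\,d\langle\Delta\rangle_s\le C\int_t^T|\Delta_s|\,ds+CD_T<\infty .
\]
So $\Delta$ has no local time at $0$ \cite[Lemma IX.3.3]{RY}, and the same argument applies to $e^{-C'D_s}|\Delta_s|$.

By the Yamada-Watanabe theorem, $X$ is a nonanticipative functional of $(X_t,W,B)$. Since $B$ is independent of $(X_t,W)$, freezing $B=\beta$ gives a strong solution with law $\P^\beta$, for almost every $\beta$.

\smallskip
(iii) Let $\Gamma_j:[0,1]\to A$ be a Lipschitz curve from $a_1$ to $a_j$. At most one of the numbers $d_j(y)=(y_j-\max_{k\ne j}y_k)^+$ is positive. Set $\Gamma(y)=\Gamma_j(1\wedge(d_j(y)/\delta))$ if $d_j(y)>0$, and $\Gamma(y)=a_1$ if all these numbers vanish. This is a Lipschitz $\delta$-selector. If $A$ is convex, we can instead convolve $\Gamma_0$ with a mollifier supported in $(-\delta/2,\delta/2)^m$.

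For every $\beta$ the closed loop now has coefficients that are Lipschitz in $x$. It has a unique strong solution, whose gain is continuous in $\beta$ and equals $J^\beta$ for almost every $\beta$. Choose a good $\beta$ by Theorem \ref{main}, and approximate it uniformly by polynomials.

\smallskip
(iv) Let $\phi$ be a classical subsolution. On each interval of a partition, use a Borel maximizer of $\call^a\phi+f$ evaluated at the left endpoint. As the mesh tends to zero, \eqref{mart} and uniform stochastic continuity give $\phi\le V$.

Conversely, assume \HA{} and let $\alpha$ be given by (iii) for $\mu=\delta_x$. Extend it to $s\in\R$ as a Lipschitz map. Then $(s,X_s)$ solves an uncontrolled equation in $\R^{1+d}$ that satisfies \HD. Apply Lemma \ref{duality} to this process, with rewards $f(s,y,\alpha(s,y))$ and $g(y)$ truncated from below as above. We get a function $\Phi(s,(u,y))$ such that $\phi(s,y)=\Phi(s,(s,y))$ satisfies
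\[
(\partial_s+\call^{\alpha(s,y)})\phi(s,y)+f(s,y,\alpha(s,y))\ge0,\qquad\phi(T,\cdot)\le g,\qquad\phi(t,x)\ge V(t,x)-2\eps .
\]
This $\phi$ is a classical subsolution.

Finally let $\gamma=0$, and let $a_1,\dots,a_m$ be the actions used in (i). Consider the problem whose actions are the points $\theta$ of the unit sphere of $\R^m$, with drift $\sum_j\theta_j^2b(\cdot,a_j)$, diffusion matrix $[\theta_1\sigma(\cdot,a_1),\dots,\theta_m\sigma(\cdot,a_m)]$ and running reward $\sum_j\theta_j^2f(\cdot,\cdot,a_j)$. It satisfies \HA, and its value is at least $V(t,x)-\eps$. Its classical subsolutions are classical subsolutions of the original equation, so the previous case applies.
\end{proof}

\begin{remark}
The law in (iii) must depend on $\mu$. Take $dX_s=a_s\,ds$, $A=[-1,1]$, $f=0$ and $g(x)=|x|\wedge T$, so that $V(0,\cdot)=T$. The flow of a Lipschitz law is a homeomorphism of $\R$, hence some initial point has gain $0$. So the average over $\beta$ in \eqref{mainineq} cannot be replaced by one path that is good for all initial points.
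\end{remark}

\subsection{A polynomial bound on the Lipschitz constant}

For diffusions one score per action is enough, and the construction becomes quantitative. We use two published estimates, both valid for bounded Lipschitz coefficients $b,\sigma$.
\begin{itemize}
\item \cite[Theorem 2.1]{JPR}. For bounded Lipschitz rewards, restricting to controls that are constant on intervals of length $h$ lowers $V(t,x)$ by at most $Ch^{1/4}$. The constant does not depend on the compact action space.
\item \cite[Theorem 2.1]{Kr2}, applied to a linear equation. Let $u$ be as in Lemma \ref{duality}, on $\R^d$, with $F$ and $g$ bounded, Lipschitz in $x$ and $\frac12$-H\"older in $s$, all with constant $K$. For $\varrho\in(0,1]$ there is $\phi\in C^{1,2}_b$ satisfying the two inequalities of that lemma, with $0\le u-\phi\le CK\varrho$ and $\|\phi\|_{C_b^{1,2}}\le CK\varrho^{-2}$.
\end{itemize}

\begin{proposition}
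Let $\gamma=0$, let $A\subset\R^q$ be convex and compact, and let $b,\sigma,f,g$ be bounded and Lipschitz in all their arguments. There exist $C$, depending on the data, and $\kappa$, depending only on $q$, such that the following holds. For every $(t,\mu)$ and $\eps\in(0,1)$, some feedback law that is $C\eps^{-\kappa}$-Lipschitz in $x$ has gain at least $V(t,\mu)-C\eps$.
\end{proposition}

\begin{proof}
Restricting the actions to an $\eps$-net $\{a_1,\dots,a_m\}$, with $m\le C\eps^{-q}$, lowers the value by at most $C\eps$. Let $\lambda_0$ be the counting measure on the net, let $n=\lceil\eps^{-6}\rceil$, and solve \eqref{pen} among bounded continuous functions on $[0,T]\times\R^d$.

Realize the randomized system by \eqref{SDE}. The proof of \eqref{dualrep} remains valid in the filtration of $(W,p)$, which does not depend on $x$, and $W$ is a Wiener process under every $\P_\nu$. Hence $v^n$ is bounded and Lipschitz in $x$, uniformly in $n$ and $m$.

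Take a $C\eps$-optimal control $(a_s)$, adapted to $W$, with values in the net and constant on intervals of length $\eps^4$. Let $\nu_s(a')=n$ if $a'=a_s$, and $\nu_s(a')=1/m$ otherwise. Under $\P_\nu$, the expected time during which $I_s\ne a_s$ is at most $C\eps^{-4}/n\le C\eps^2$. Gronwall's lemma and \eqref{dualrep} then give $v^n\ge V-C\eps$.

By \eqref{pen}, $|v^n(s,x,a)-v^n(s',x,a)|\le Cnm|s-s'|^{1/2}$. So the second estimate applies to $F^n(\cdot,\cdot,a_j)$ with $K=C(nm)^2$. Let $r$ be as in section \ref{S4} and $\varrho=r/(CK)$. We obtain scores $\phi_j$ with $0\le v^n(\cdot,\cdot,a_j)-\phi_j\le r$. They satisfy the conclusions of Lemma \ref{scores}, by the last step of its proof, and we can take $C_0\le CK^3r^{-2}$.

Since $\E B^*\le Cm$, we can satisfy \eqref{param} with $1/\delta\le C\eps^{-\kappa}$, where $\kappa$ depends only on $q$. The selector in the proof of (iii), built from segments, is $(C/\delta)$-Lipschitz. Solve the closed loop with $B$ independent of $(X_t,W)$. By the It\^o formula, the proof of Proposition \ref{verif} applies to scores in $C_b^{1,2}$. Hence some $\alpha^\beta$ has the required gain. Its Lipschitz constant in $x$ is at most $CC_0/\delta$, and it remains to enlarge $\kappa$.
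\end{proof}

\section{A separation theorem under partial observation}\label{S6}

Let $A$ be a compact metric space in which any two points are joined by a Lipschitz curve. Let $b,\sigma$ be defined on $\T^d\times A$, Lipschitz in $(x,a)$ and smooth in $x$, with every $x$-derivative bounded. Let $H\in C^\infty(\T^d;\R^k)$, and let the rewards $\bar f,\bar g$ be continuous.

Under a reference probability $\Q$, let $W$ and the observation $O$ be independent Wiener processes, and let $S_0\sim\pi_0$ be independent of both. A control is \emph{admissible} if it is progressive for the filtration $(\calf^O_s)$ of $O$. The signal and the physical probability are given by
\begin{gather*}
dS_s=b(S_s,a_s)\,ds+\sigma(S_s,a_s)\,dW_s,\\
\frac{d\P}{d\Q}=\exp\Big(\int_0^TH(S_s)\cdot dO_s-\frac12\int_0^T|H(S_s)|^2ds\Big).
\end{gather*}
We maximize $\E[\int_0^T\bar f(s,S_s,a_s)\,ds+\bar g(S_T)]$ under $\P$. The filter $\pi_s$ is the conditional law of $S_s$ given $\calf^O_s$.

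\begin{theorem}\label{thmsep}
For every $\pi_0$ and $\eps>0$ there exist $\psi_1,\dots,\psi_l\in C^\infty(\T^d)$ and a continuous map $\Theta:[0,T]\times\R^l\to A$, uniformly Lipschitz in its second argument, such that exactly one admissible control satisfies
\begin{equation}\label{sep}
a_s=\Theta\big(s,\pi_s(\psi_1),\dots,\pi_s(\psi_l)\big),
\end{equation}
and this control is $\eps$-optimal among all admissible controls.
\end{theorem}

\begin{proof}
Let $\calg^a$ be the generator of the signal. We use the standard filtering equations, see \cite{BC,FP}. The filter satisfies
\begin{equation}\label{KS}
d\pi_s(\psi)=\pi_s(\calg^{a_s}\psi)\,ds+\big(\pi_s(H\psi)-\pi_s(H)\pi_s(\psi)\big)\cdot d\bar W_s ,
\end{equation}
where $\bar W_s=O_s-\int_0^s\pi_u(H)\,du$ is a Wiener process under $\P$.

Let $E$ be the space of probabilities on $\T^d$, and let $\cald$ be the algebra of polynomials in the variables $\pi(\psi)$, $\psi\in C^\infty(\T^d)$. Let $\call^a$ be the generator of \eqref{KS}. It has the continuity required in \HL. The gain is \eqref{gain} with $f(s,\pi,a)=\pi(\bar f(s,\cdot,a))$ and $g(\pi)=\pi(\bar g)$. We show that the closed loop is well posed for every law of the form \eqref{sep}, constant laws included.

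For a continuous path $o$ and a Borel path $a$, consider the deterministic equation for positive measures
\begin{equation}\label{robust}
\rho_s(\psi)=\pi_0(\psi)+\int_0^s\rho_u(\calg^{a_u}_u\psi)\,du,\qquad\calg^a_u\psi=e^{H\cdot o_u}\calg^a(e^{-H\cdot o_u}\psi)-\tfrac12|H|^2\psi .
\end{equation}
The operator $\calg^a_u$ is a diffusion generator plus a potential, with coefficients smooth in $x$. The Feynman-Kac formula gives a solution, whose mass lies in $[C^{-1},C]$ with $C$ depending on $\sup|o|$. It also gives a solution $\Psi$ of the backward equation on $[0,s]$ with $\Psi_s=\psi$, which is Lipschitz in time and has bounded $x$-derivatives.

If $\rho'$ is any solution of \eqref{robust} for another path $a'$, testing with $\Psi$ gives
\[
|\rho'_s(\psi)-\rho_s(\psi)|=\Big|\int_0^s\rho'_u\big((\calg^{a'_u}_u-\calg^{a_u}_u)\Psi_u\big)\,du\Big|\le C\|\psi\|_{C^2}\int_0^s\operatorname{dist}(a_u,a'_u)\,du .
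\]
With $a'=a$, the equality shows that the solution is unique. The same Lipschitz estimate holds for
\[
\Pi_s[a,o](\psi)=\rho_s(e^{H\cdot o_s}\psi)/\rho_s(e^{H\cdot o_s}).
\]
By Picard iteration, equation \eqref{sep} with $\pi_s=\Pi_s[a,o]$ has a unique solution $a=\hat a[o]$. It is a measurable nonanticipative functional of $o$, and it is measurable in $\pi_0$.

Now let $\pi$ be any closed-loop solution. It has continuous paths, and on an extension of the probability space it satisfies \eqref{KS} for some Wiener process $\bar W$. Put
\[
O_s=\bar W_s+\int_0^s\pi_u(H)\,du,\qquad z_s=\exp\Big(\int_0^s\pi_u(H)\cdot dO_u-\frac12\int_0^s|\pi_u(H)|^2du\Big).
\]
By the It\^o formula, $z_s\pi_s$ solves the Zakai equation, and $\rho_s=e^{-H\cdot O_s}z_s\pi_s$ solves \eqref{robust} with $o=O$. Hence $a=\hat a[O]$, and $\pi$ and $z$ are fixed functionals of $(\pi_0,O)$. Under $z_T^{-1}\P$ the process $O$ is a Wiener process, so the law of $\pi$ is uniquely determined.

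The same computation shows that the filter of any admissible control $a$ is $\Pi[a,O]$. Thus $\hat a[O]$ is the unique admissible control satisfying \eqref{sep}, and its filter is the closed-loop solution. In particular \HL{} holds.

Every admissible control is a limit in $ds\otimes d\Q$-measure of admissible step controls, and the gains converge. So the value is at most $V_{\rm step}(0,\delta_{\pi_0})$. Apply Theorem \ref{main} with the Lipschitz selector from the proof of Theorem \ref{thmdiff}(iii). Each $\alpha^\beta$ has the form \eqref{sep}. By uniqueness, for almost every $\beta$ the number $J^\beta$ is the gain of the corresponding admissible control, and \eqref{mainineq} completes the proof.
\end{proof}

\end{document}
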